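\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\oE}{\overline{E}}
\newcommand{\oC}{\overline{C}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Char}{Char}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Hom}{Hom}
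\DeclareMathOperator{\rk}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[The main conjecture at a split prime]{The main conjecture for imaginary quadratic fields at a split prime, without Kolyvagin derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be a prime that splits in an imaginary quadratic field $K$, with $p=2$ allowed. We give a short proof of the one-variable Iwasawa main conjecture for every finite abelian extension of $K$. One divisibility is obtained by deforming Galois cohomology at auxiliary tame primes until it is presented by a generic matrix, and then applying Cramer's rule. Equality follows from the complex class number formula for two consecutive layers of the tower.
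\end{abstract}
\maketitle

\noindent Key words: elliptic units, tame deformations, Iwasawa main conjecture.

\section{Introduction}

Fix an imaginary quadratic field $K\subset\mathbb C$ and a rational prime $p=\fp\overline{\fp}$ that splits in it. The case we have in mind is $p=2$. Denote by $K_\infty$ the $\Z_p$-extension of $K$ in which only $\fp$ ramifies. Given a finite abelian extension $L/K$, put $L_\infty=LK_\infty$ and choose a splitting
\[
\GG:=\Gal(L_\infty/K)=H\times\Gamma,\qquad H=\Gal(L_\infty/K_\infty),\quad \Gamma=\gamma^{\Z_p}.
\]
Let $L_n$ be the fixed field of $\Gamma^{p^n}$ and $\Lambda=\Z_p[[\GG]]$. We write $K(\fm)$ for the ray class field modulo $\fm$, and choose any ideal $\ff$ prime to $\fp$ with $L_\infty\subset K(\ff\fp^\infty)$.

Let $A_\infty$ be the projective limit, under norms, of the $p$-class groups of the $L_n$, and $U_\infty$ that of the principal local units above $\fp$. The closures of the global units and of the elliptic units (Definition \ref{def:C}) give submodules $\oC\subset\oE\subset U_\infty$. Let $X$ be the Galois group of the maximal abelian pro-$p$ extension of $L_\infty$ unramified outside $\fp$. For a character $\chi\colon H\to\overline{\Q}_p^{\times}$ and a $\Lambda$-module $M$, the $\chi$-quotient $M_\chi=M\otimes_{\Z_p[H]}\Z_p(\chi)$ is a module over $\Z_p(\chi)[[\Gamma]]$, where $\Z_p(\chi)$ is the ring generated by the values of $\chi$.

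\begin{theorem}\label{main}
For every character $\chi$ of $H$,
\[
\Char(A_{\infty,\chi})=\Char((\oE/\oC)_\chi)\quad\text{and}\quad \Char(X_\chi)=\Char((U_\infty/\oC)_\chi).
\]
\end{theorem}

For $p=2$ this is the main theorem of M\"uller \cite{Mu}. Earlier cases, with restrictions on $p$, $L$ or $K$, are due to Rubin \cite{Ru}, Bley \cite{Bl} and Kezuka \cite{Ke}. Vigui\'e \cite{V1,V2} treated all $p\ge5$. For $p=2,3$ he obtained the equality up to constants and the equality of Iwasawa invariants, which gives another proof once the $\mu$-invariant is known to vanish. Johnson-Leung and Kings \cite{JK} proved a cohomological two-variable version for all $p$. All of these proofs rest on Kolyvagin's method.

The proof below has no derivative classes, no congruences between elliptic units and no inductive choice of primes. It also needs no control theorems for units and class groups, no Coleman power series and no index formula. As in \cite{Mu}, we quote two substantial theorems: Brumer's theorem on Leopoldt's conjecture, and the vanishing of the $\mu$-invariant of $X$ (Theorems \ref{brumer} and \ref{mu}). The second serves only to exclude powers of $p$, and $\fp$-adic $L$-functions enter only through its proof. Otherwise we use standard Galois cohomology, the class number formula and the classical properties of elliptic units.

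Section 2 translates the problem into cohomology, and Section 3 proves one divisibility. Near a character of infinite order, the cohomology is the kernel and cokernel of an $r\times(r+1)$ matrix. We add $r(r+1)$ tame variables in such a way that the entries of this matrix become independent coordinates. Its kernel is then generated by the vector of maximal minors. Elliptic units exist in the tame extensions, so they lie in this kernel, and setting the new variables to zero gives the divisibility. In Section 4 we compare Iwasawa invariants and conclude.

The method of tame deformation is not ours. The auxiliary characters, the commutator argument of Lemma \ref{frob} and the reciprocity argument of Lemma \ref{recip} appear, for elliptic curves, in OpenAI's work \cite{OA}; see the exposition \cite[\S1.2.2]{BT}. The passage to the limit is Taylor--Wiles patching \cite{TW}. The closest work is that of Xu \cite{Xu}, which builds on work of Fan and Wan (see \cite[\S1.7]{Xu}). It combines one tame direction with maximal minors to deduce a divisibility from norm relations alone. That argument concerns odd $p$ and the height one prime above $p$ of the cyclotomic Iwasawa algebra; at the other height one primes \cite{Xu} appeals to Rubin's Euler system theorem. These other primes are the ones we have to treat. Our contribution is to handle them by making the matrix generic, so that the algebra reduces to unique factorization. Applying the class number formula to cohomology, rather than to a full group of special units, is an idea from \cite{HK,JK}. No result of the papers discussed in this paragraph is assumed.

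\section{Galois cohomology}

We write $\sigma_\fa$ for the Artin symbol and $\kappa$ for the cyclotomic character. If $\rho$ is a character with values in $R^\times$, then $R(\rho)$ is $R$ with action through $\rho$. We identify $\Z_p(1)$ with $\Z_p(\kappa)$. Cochains are continuous and inhomogeneous. A $\Lambda$-module is called \emph{torsion} if it is finitely generated and torsion over $\Z_p[[\Gamma]]$, and its invariants $\lambda$ and $\mu$ are taken over that ring.

The decomposition group $\GG_v$ of every finite prime $v$ of $K$ is open in $\GG$. For $v=\fp$ even the inertia group is open. For $v\ne\fp$, a generator of a power of $v$ has infinite order in $\OO_{K_\fp}^\times$, so $\sigma_v$ has infinite order on $K_\infty$.

\begin{theorem}[Brumer \cite{Br}]\label{brumer}
For every finite abelian extension $K'/K$, the group $\OO_{K'}^\times\otimes\Z_p$ injects into the principal local units of $K'$ above $\fp$.
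\end{theorem}

Thus $\oE=\varprojlim\OO_{L_n}^\times\otimes\Z_p$. Class field theory gives the exact sequence
\begin{equation}\label{cft}
0\to\oE/\oC\to U_\infty/\oC\to X\to A_\infty\to0 .
\end{equation}
It also shows that the maximal abelian pro-$p$ extension of $L_n$ unramified outside $\fp$ has a Galois group of $\Z_p$-rank one. Hence $X/(\gamma^{p^n}-1)X$ is finite for all $n$, and $X$ and $A_\infty$ are torsion.

We study $\Lambda$-modules one character at a time. Let $\psi\colon\GG\to\overline{\Q}_p^\times$ be a continuous character. Its values generate a finite extension $F/\Q_p$, with ring of integers $\OO$. Make $B=\OO[[t]]$ into a $\Lambda$-algebra through
\[
\Psi\colon\GG\to B^\times,\qquad \Psi(h\gamma^a)=\psi(h\gamma^a)(1+t)^a\quad(h\in H,\ a\in\Z_p).
\]
Then $B[1/p]$ is a direct factor of $\Lambda\otimes_{\Z_p}F$, so the functor $M\mapsto M_{(\psi)}:=M\otimes_\Lambda B_{(t)}$ is exact. Let $\ell_\psi(M)$ be the length of $M_{(\psi)}$ over the discrete valuation ring $B_{(t)}$. For torsion $M$ this is the dimension of the generalized $\psi$-eigenspace of $M\otimes_{\Z_p}\overline{\Q}_p$, so that $\lambda(M)=\sum_\psi\ell_\psi(M)$. The finiteness noted above gives
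\begin{equation}\label{finiteorder}
\ell_\psi(A_\infty)=0\quad\text{if $\psi$ has finite order.}
\end{equation}

Let $\Sigma$ be a finite set of finite primes of $K$ containing the divisors of $p\ff$, and $G_\Sigma$ the Galois group of the maximal extension of $K$ unramified outside $\Sigma$. As $K$ has no real place, $G_\Sigma$ has $p$-cohomological dimension at most $2$, also for $p=2$. For this fact, Tate's Euler characteristic formula and the duality theorems we refer to \cite[Chapters VII and VIII]{NSW}. The next statement is the standard perfectness and base change theorem \cite[Proposition 1.6.5]{FK}, written for a minimal complex and combined with Tate's formula.

\begin{proposition}\label{perfect}
Let $R$ be a complete noetherian local ring with finite residue field $\mathbb F$ of characteristic $p$, and $\rho\colon G_\Sigma\to R^\times$ a continuous character. There is a complex $P=[P^0\to P^1\to P^2]$ of finite free $R$-modules with
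\[
H^i(P\otimes_RR')=H^i(G_\Sigma,R'(\rho)),
\]
functorially in module-finite $R$-algebras $R'$. Moreover $\rk P^i=\dim H^i(G_\Sigma,\mathbb F(\rho))$ and $\rk P^1=\rk P^0+\rk P^2+1$.
\end{proposition}

Let $\TT$ be $\Lambda$, with $g\in G_\Sigma$ acting as multiplication by $\kappa(g)\,(g|_{L_\infty})^{-1}$. The $\Lambda$-modules $\HH^i_\Sigma=H^i(G_\Sigma,\TT)$ are finitely generated, by Proposition \ref{perfect} for the local factors of $\Lambda$. For $\TT_n=\TT/(\gamma^{p^n}-1)$, Shapiro's lemma and Kummer theory give
\begin{equation}\label{kummer}
\begin{gathered}
H^0(G_\Sigma,\TT_n)=0,\qquad H^1(G_\Sigma,\TT_n)=\OO_{L_n,\Sigma}^\times\otimes\Z_p,\\
0\to\Cl(\OO_{L_n,\Sigma})\otimes\Z_p\to H^2(G_\Sigma,\TT_n)\xrightarrow{\inv}\textstyle\bigoplus_{v}\Z_p\xrightarrow{\rm sum}\Z_p\to0,
\end{gathered}
\end{equation}
where $v$ runs through the primes of $L_n$ above $\Sigma$. The projection $\TT_n\to\TT_{n-1}$ induces corestriction.

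\begin{lemma}\label{sequence}
There is an exact sequence
\[
0\to\oE\to\HH^1_\Sigma\to\Z_p[\GG/\GG_\fp]\to A_\infty\to\HH^2_\Sigma\to\bigoplus_{v\in\Sigma}\Z_p[\GG/\GG_v]\to\Z_p\to0 .
\]
In particular $\HH^2_\Sigma$ is torsion, and $\ell_\psi(\HH^2_\Sigma)=\ell_\psi(A_\infty)$ if $\psi$ has infinite order.
\end{lemma}

\begin{proof}
Tensor $0\to\OO_{L_n}^\times\to\OO_{L_n,\Sigma}^\times\to\bigoplus_v\Z\to\Cl(\OO_{L_n})\to\Cl(\OO_{L_n,\Sigma})\to0$ with $\Z_p$, splice it with \eqref{kummer}, and take the projective limit. Primes not above $\fp$ are eventually inert in the tower, so their divisor groups vanish in the limit. Finally, a character of infinite order is non-trivial on each open subgroup $\GG_v$.
\end{proof}

\section{Elliptic units and tame deformations}

Let $\fm$ be an ideal of $\OO_K$ divisible by $\fp^2$, so that $1$ is the only root of unity congruent to $1$ modulo $\fm$. Let $\fa$ be an ideal prime to $6\fm$. Robert \cite{Ro} normalized the elliptic function on $\mathbb C/\fm$ with divisor $N\fa\cdot(0)-\sum_{x\in\fa^{-1}\fm/\fm}(x)$. We denote its value at $1$ by $\xi(\fm,\fa)$. The twelfth power of this number is $\Theta(1;\fm,\fa)$ of \cite{dS}, and its inverse is ${}_\fa z_\fm$ of \cite{Ka}. The following properties are classical; see \cite[II.2 and II.5]{dS}, \cite[\S\S15.4--15.5]{Ka} and the summary in \cite[\S2]{V2}.

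\begin{proposition}\label{ell}
The number $\xi(\fm,\fa)$ lies in $K(\fm)^\times$.
\begin{itemize}
\item[i)] It is a unit unless $\fm$ is a power of $\fp$. In that case it is a unit outside $\fp$ and has valuation $(N\fa-1)/|\OO_K^\times|$ at every prime above $\fp$.
\item[ii)] For a prime $\fq\nmid\fa$, the norm of $\xi(\fm\fq,\fa)$ to $K(\fm)$ is $\xi(\fm,\fa)$ if $\fq\mid\fm$, and $\xi(\fm,\fa)^{1-\sigma_\fq^{-1}}$ otherwise.
\item[iii)] $\xi(\fm,\fa)^{N\fb-\sigma_\fb}=\xi(\fm,\fb)^{N\fa-\sigma_\fa}$ for $\fb$ prime to $6\fm$.
\item[iv)] (Kronecker's limit formula.) For every complex character $\eta$ of $\Gal(K(\fm)/K)$,
\[
-\sum_\sigma\eta(\sigma)^{-1}\log|\xi(\fm,\fa)^\sigma|^2=(N\fa-\eta(\sigma_\fa))\,L_\fm'(0,\eta^{-1}),
\]
where $L_\fm$ is the $L$-function without the Euler factors at the divisors of $\fm$.
\end{itemize}
\end{proposition}

\begin{definition}\label{def:C}
For $m\ge2$, consider the Galois submodule of $K(\ff\fp^m)^\times$ generated by all $\xi(\fg\fp^m,\fa)$ with $\fg\mid\ff$, and let $C_m$ be the group of units in it. We let $\oC\subset\oE$ be the image of $\varprojlim C_m\otimes\Z_p$ under the norm to $L_\infty$.
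\end{definition}

By i), $C_m$ is generated by the conjugates of the $\xi(\fg\fp^m,\fa)$ with $\fg\neq(1)$, and by the products $\prod\xi(\fp^m,\fa_i)^{m_i\tau_i}$ with Galois automorphisms $\tau_i$ and $\sum m_i(N\fa_i-1)=0$. This is the group of \cite[\S3]{Mu}, where we understand that the factors of such a product may be conjugated separately. The ideals $\fa$ are principal in \cite{Mu}. Our proof works with or without that restriction.

For $\fg$ prime to $\fp$, the sequence $(\xi(\fg\fp^m,\fa))_m$ is norm-coherent in the tower $K(\mathrm{lcm}(\ff,\fg)\fp^m)$. Let $c_{\fg,\fa}$ be its norm to $L_\infty$, regarded in $\HH^1_\Sigma$ and written additively. Let $\widetilde C$ be the $\Lambda$-module generated by the $c_{\fg,\fa}$ with $\fg\mid\ff$. By compactness and i),
\begin{equation}\label{Ctilde}
\oC=\widetilde C\cap\oE,\qquad \widetilde C/\oC\cong\Z_p\ \text{ with trivial action of }\GG.
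\end{equation}

Fix a finite set $S$ of finite primes that contains the divisors of $p\ff$ and satisfies $\Cl(\OO_{K,S})=0$. Fix a multiple $\fh$ of $\ff$ whose set of prime divisors is $S\setminus\{\fp\}$. For a principal prime ideal $\fa\notin S$ not dividing $6$, put
\[
c=c_{\fh,\fa},\qquad\delta=N\fa-\sigma_\fa\in\Lambda .
\]
Since $\overline\fp\mid\fh$, properties i) and ii) show that $c\in\oC$. For any $\psi$, the inertia group at $\overline\fp$ has finite image under $\psi$ and infinite image under $\kappa$. Therefore
\begin{equation}\label{distinct}
\kappa\psi^{-1}\text{ and }\kappa\psi^{-2}\text{ have infinite order.}
\end{equation}
In particular, given $\psi$, Tchebotarev's theorem provides an $\fa$ as above with $\psi(\delta)\ne0$.

The rest of this section proves the following divisibility.

\begin{theorem}\label{div}
If $\psi$ has infinite order and $\ell=\ell_\psi(A_\infty)$, then $c\in t^\ell(\HH^1_S)_{(\psi)}$.
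\end{theorem}

Fix such a $\psi$, and put $T=B(\kappa\Psi^{-1})$ and $V=F(\kappa\psi^{-1})$. As $T[1/p]$ is a direct summand of $\TT\otimes_{\Z_p} F$, we have $H^i(G_\Sigma,T)_{(t)}=(\HH^i_\Sigma)_{(\psi)}$. Let $r=\dim H^2(G_S,V)$. If $r=0$, then $\ell=0$ by Lemma \ref{sequence} and Nakayama's lemma. So we assume $r\ge1$ and put $s=r(r+1)$.

\subsection{Auxiliary primes from Tchebotarev's theorem}

Let $\Omega_n$ be obtained from $K$ by adjoining all $p^n$-th roots of all $S$-units, and let $\Omega=\bigcup\Omega_n$. This field is unramified outside $S$ and abelian over $K(\mu_{p^\infty})$.

\begin{lemma}
There is $\phi\in G_S$ that fixes $\Omega$ and has $\psi(\phi)\ne1$.
\end{lemma}

\begin{proof}
Ramification at $\overline\fp$ shows that $\kappa$ is onto $\Z_p^\times$ and that $K_\infty\cap K(\mu_{p^\infty})=K$. Choose $\sigma$ with $\kappa(\sigma)=1+p$, and $g\in\ker\kappa$ restricting to a generator of $\Gal(K_\infty/K)$. Then $\psi(g)$ has infinite order. By Kummer theory $\phi=\sigma g\sigma^{-1}g^{-1-p}$ fixes $\Omega$, and $\psi(\phi)=\psi(g)^{-p}$.
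\end{proof}

Since $H^0(G_S,V)=0$, Proposition \ref{perfect} gives $\dim H^1(G_S,V)=r+1$. Let $u_0,\dots,u_r$ be cocycles representing a basis. For $v\in S$ the group $H^2(K_v,V)$ is dual to $H^0(K_v,F(\psi))=0$. Hence, by Poitou--Tate duality, the classes in $H^1(G_S,F(\psi))$ that vanish at every $v\in S$ form a space of dimension $r$. Let $b_1,\dots,b_r$ represent a basis of it. As $\psi(\phi)\ne1$, we can add coboundaries to arrange $b_i(\phi)=0$.

The class of $u_j\cup b_i$ in $H^2(G_S,F(1))$ has trivial local invariants, so it is zero. Choose cochains $w_{ji}$ with $dw_{ji}=u_j\cup b_i$. Multiplying the $u_j$ and $b_i$ by a power of $p$, and the $w_{ji}$ by its square, we may assume that all these cochains take values in $\OO$, and that at each $v\in S$ every $b_i$ is the coboundary of an element of $\OO$. Collect them into functions $u$, $b$, $w$ with values in $F^{r+1}$, $F^r$ and $F^{r+1}\otimes F^r$. Then
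\begin{equation}\label{w}
w(gh)=w(g)+\kappa(g)w(h)-\psi(g)\,u(g)\otimes b(h).
\end{equation}

\begin{lemma}\label{frob}
There are $\phi_1,\dots,\phi_s\in G_S$ fixing $\Omega$, with $\Psi(\phi_k)=\Psi(\phi)$ and $b(\phi_k)=0$, such that $w(\phi_1),\dots,w(\phi_s)$ are linearly independent over $F$.
\end{lemma}

\begin{proof}
On $G'=\ker\kappa\cap\ker\psi$ the functions $u$ and $b$ are homomorphisms. The abelian group $G_S/G'$ acts non-trivially on the lines $V$ and $F(\psi)$, so its cohomology with these coefficients vanishes. Restriction to $G'$ is therefore injective on $H^1$. This means that $u(G')$ spans $F^{r+1}$ and $b(G')$ spans $F^r$. Conjugation by $G_S$ multiplies $u|_{G'}$ by $\kappa\psi^{-1}$ and $b|_{G'}$ by $\psi$. These characters differ by \eqref{distinct}, so the pairs $(u(g),b(g))$ with $g\in G'$ span $F^{r+1}\oplus F^r$.

For $g,h\in G'$ let $\tau=g^{-1}h^{-1}gh$. Then $\phi\tau$ fixes $\Omega$, and we have $\Psi(\phi\tau)=\Psi(\phi)$ and $b(\phi\tau)=b(\tau)=0$. By \eqref{w},
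\[
w(\phi\tau)-w(\phi)=w(\tau)=w(gh)-w(hg)=u(h)\otimes b(g)-u(g)\otimes b(h).
\]
By bilinearity the right-hand sides span the $s$-dimensional space $F^{r+1}\otimes F^r$. Since $\tau=1$ is allowed, so do the $w(\phi\tau)$. Choose a basis among them.
\end{proof}

For each $n\ge1$, use Tchebotarev's theorem to choose distinct primes $\fq_1,\dots,\fq_s$ outside $S\cup\{\fa\}$, with Frobenius elements $\Fr_k\in G_S$ that tend to $\phi_k$ as $n\to\infty$. We suppress their dependence on $n$, and put $S_n=S\cup\{\fq_1,\dots,\fq_s\}$. We take $\Fr_k$ so close to $\phi_k$ that it fixes $\Omega_n$ and that $\psi$, $b$, $w$ have the same values modulo $p^n$ at $\Fr_k$ and $\phi_k$.

Enlarging $S$ to $S_n$ changes $H^1$ only by a bounded amount. For every quotient $M$ of the $\OO$-module $(\OO/p^n)(\kappa\psi^{-1})$,
\begin{equation}\label{bounded}
[H^1(G_{S_n},M):H^1(G_S,M)]\le|\OO/(\psi(\phi)-1)|^s .
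\end{equation}
Indeed, restriction to the inertia groups $I_k$ at the $\fq_k$ embeds the quotient of these groups in $\bigoplus_k\Hom(I_k,M)^{\Fr_k}$, and $\Fr_k$ acts on $\Hom(I_k,M)=M(-1)$ by $\psi(\phi)^{-1}$.

As $\Cl(\OO_{K,S})=0$, the id\`ele class group of $K$ is
\[
\Bigl(\mathbb C^\times\times\prod_{v\in S}K_v^\times\times\prod_{v\notin S}\OO_{K_v}^\times\Bigr)\Big/\OO_{K,S}^\times .
\]
Since $\fq_k$ splits completely in $\Omega_n$, there is a surjection $(\OO_K/\fq_k)^\times\to\Z/p^n$, and it kills the $S$-units. It thus defines a homomorphism $\theta_k\colon G_{S_n}\to\Z/p^n$ of conductor $\fq_k$, totally ramified at $\fq_k$ and zero on the decomposition groups at $S$. By local class field theory we can multiply $\theta_k$ by a unit to get
\begin{equation}\label{local}
\inv_{\fq_k}(\theta_k\cup y)=y(\Fr_k)\quad\text{for all unramified }y\in H^1(K_{\fq_k},(\Z/p^n)(1)).
\end{equation}

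\begin{lemma}\label{recip}
Let $m\le n$, $a\in\OO^s$ and $\theta=\sum a_k\theta_k\bmod p^m$. If $\theta\cup u_j=0$ in $H^2(G_{S_n},(\OO/p^m)(\kappa\psi^{-1}))$ for all $j$, then $\sum a_kw(\phi_k)\equiv0\bmod p^m$.
\end{lemma}

\begin{proof}
We work modulo $p^m$. Write $\theta\cup u_j=dy$. Then $y\cup b_i+\theta\cup w_{ji}$ is a $2$-cocycle with values in $(\OO/p^m)(1)$, so its invariants at the primes of $S_n$ add up to zero. At $v\in S$ we have $\theta=0$, so $y$ is a cocycle there, while $b_i$ is a coboundary. The invariant at $v$ is therefore zero. At $\fq_k$ the cocycle $b_i$ is unramified and vanishes at $\Fr_k$, so it vanishes on the whole decomposition group. There $w_{ji}$ is an unramified cocycle. Its cup product with the unramified class $\theta_l$, $l\ne k$, is zero. By \eqref{local} the invariant at $\fq_k$ is $a_kw_{ji}(\phi_k)$.
\end{proof}

\subsection{A generic matrix and the divisibility}

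Put $R=B[[x_1,\dots,x_s]]$, and let $R_n$ be its quotient by the elements $(1+x_k)^{p^n}-1$. Define
\[
\Psi_n=\Psi\cdot\prod_k(1+x_k)^{\theta_k}\colon G_{S_n}\to R_n^\times,\qquad T_n=R_n(\kappa\Psi_n^{-1}),
\]
and let $P_n$ be the complex that Proposition \ref{perfect} attaches to $T_n$.

The character $\Psi_n$ factors through $\Gal(K(\fh\fq_1\cdots\fq_s\fp^\infty)/K)$. Push forward along $\Psi_n$ the Kummer class of the norm-coherent sequence $(\xi(\fh\fq_1\cdots\fq_s\fp^m,\fa))_m$. This gives a class in $H^1(G_{S_n},T_n)$, which we represent by a cocycle $z_n\in P_n^1$. By Proposition \ref{ell} ii), setting all $x_k=0$ sends it to
\begin{equation}\label{norm}
e_nc\in H^1(G_{S_n},T),\qquad e_n=\prod_k(1-\Psi(\Fr_k)^{-1}).
\end{equation}
This is the only property of elliptic units used for Theorem \ref{div}. The $e_n$ converge to $e=(1-\Psi(\phi)^{-1})^s$, which is not divisible by $t$.

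By \eqref{bounded} and Proposition \ref{perfect}, the ranks of the $P_n^i$ are bounded. Choose bases, and lift the matrices of the differentials and the vectors $z_n$ to the compact ring $R$. Along a subsequence, to which we restrict $n$ from now on, the ranks are constant and these lifts converge. As $(1+x_k)^{p^n}-1\to0$, the limit is a complex $P$ of finite free $R$-modules with a cocycle $z\in P^1$. For every continuous homomorphism from $R$ to a finite ring $R'$,
\begin{equation}\label{patch}
(P,z)\otimes_RR'=(P_n,z_n)\otimes_{R_n}R'\quad\text{for all large }n.
\end{equation}

Let $\fn=(t,x_1,\dots,x_s)$. The localization $R_\fn$ is a regular local ring with residue field $F$.

\begin{lemma}\label{generic}
The complex $P\otimes R_\fn$ is the direct sum of a contractible complex and a complex $D\colon R_\fn^{r+1}\to R_\fn^r$ in degrees $1$ and $2$. The entries of $D$ lie in $\fn R_\fn$ and are linearly independent over $F$ modulo $\fn^2R_\fn$.
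\end{lemma}

\begin{proof}
Let $\overline P=P/\fn P$ and $M_m=(\OO/p^m)(\kappa\psi^{-1})$. By \eqref{patch}, $H^i(\overline P/p^m)=H^i(G_{S_n},M_m)$ for $n$ large. For $i=0,1$ the order of this group differs from that of $H^i(G_S,M_m)$ by a factor bounded independently of $m$, by \eqref{bounded}. Comparing growth as $m\to\infty$ gives $\dim H^i(\overline P\otimes F)=\dim H^i(G_S,V)$ for $i=0,1$. The Euler characteristic gives the same for $i=2$. The three dimensions are thus $0$, $r+1$ and $r$. Passing to a minimal complex over $R_\fn$ yields the decomposition, with $D\equiv0$ modulo $\fn$.

Write $D\equiv tD_0+\sum_kx_kD_k$ modulo $\fn^2$, with matrices $D_k$ over $F$. Since $D$ has $s$ entries, it suffices to show that $D_1,\dots,D_s$ are linearly independent. Suppose that $\sum a_kD_k=0$ with $a\in\OO^s$. Map $R$ to the dual numbers $\OO[\epsilon]$ by $t\mapsto0$ and $x_k\mapsto a_k\epsilon$. The resulting first order deformation of $\overline P$ has connecting maps
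\[
\partial_a\colon H^1(\overline P\otimes M)\to H^2(\overline P\otimes M),
\]
linear in $a$ and functorial in the $\OO$-module $M$. For $M=F$ this map is $\sum a_kD_k=0$.

Let $p^\nu$ kill the torsion of $H^2(\overline P)$. Then $p^\nu\partial_a$ vanishes on $H^1(\overline P)$, and $p^\nu H^1(\overline P/p^m)$ lies in the image of $H^1(\overline P)$. After replacing $a$ by $p^{2\nu}a$, the map $\partial_a$ therefore vanishes on $H^1(\overline P/p^m)$ for every $m$.

Fix $m$, and apply \eqref{patch} to $R'=(\OO/p^m)[\epsilon]$ with $n\ge m$ large. The group $G_{S_n}$ acts on $T_n\otimes R'$ through $\kappa\psi^{-1}(1-\epsilon\theta)$, where $\theta=\sum a_k\theta_k$. We have just seen that $H^1(G_{S_n},T_n\otimes R')\to H^1(G_{S_n},M_m)$ is onto. The obstruction to lifting $u_j$ is $-\theta\cup u_j$, so this class is zero. Lemma \ref{recip} gives $\sum a_kw(\phi_k)\equiv0\bmod p^m$. As $m$ is arbitrary, Lemma \ref{frob} forces $a=0$.
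\end{proof}

\begin{proof}[Proof of Theorem \ref{div}]
Let $\Delta_j$ be $(-1)^j$ times the minor of $D$ omitting column $j$. By Lemma \ref{generic}, the initial forms of $\Delta_0,\dots,\Delta_r$ in $\operatorname{gr}R_\fn=F[t,x_1,\dots,x_s]$ are the signed maximal minors of a matrix of independent variables. They are non-zero. They have no common factor, because each variable is absent from one of them. Hence the $\Delta_j$ have no common factor in the factorial ring $R_\fn$, and Cramer's rule gives
\begin{equation}\label{cramer}
\ker D=R_\fn\cdot(\Delta_0,\dots,\Delta_r).
\end{equation}

Let $J=(t^\ell,x_1,\dots,x_s)\subset R$. By Lemma \ref{sequence}, $H^2(G_{S_n},T)_{(t)}$ has length $\ell$ for every $n$, so the Fitting ideal of $H^2(G_{S_n},T)$ lies in $t^\ell B$. In other words, the minors of size $\rk P^2$ of the lifted matrix of $P_n^1\to P_n^2$ lie in $J$. Since $J$ is closed, it contains the Fitting ideal of $H^2(P)$. Thus all $\Delta_j$ lie in $JR_\fn$.

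By \eqref{cramer}, the class of $z$ vanishes in $H^1(P/JP)\otimes R_\fn$. So in $H^1(P/JP)$ it is killed by some $f\in B\setminus tB$. Now apply \eqref{patch} to $R'=R/(J,p^m)$ and use \eqref{norm}. For large $n$ we get $fec=0$ in $H^1(G_{S_n},T/(t^\ell,p^m))$. Inflation is injective on $H^1$, so the same holds for $G_S$. Letting $m\to\infty$ gives $fec=0$ in $H^1(G_S,T/t^\ell)$, that is, $fec\in t^\ell H^1(G_S,T)$. As $fe$ is a unit of $B_{(t)}$, the theorem follows.
\end{proof}

\section{Characteristic ideals}

From now on we write $\HH^i=\HH^i_S$ and $Q=\HH^1/\Lambda c$.

\subsection{Comparing the invariants}

\begin{proposition}\label{invariants}
The module $\Lambda c$ is free of rank one. The modules $Q$ and $\HH^2\oplus\Lambda/\delta$ are torsion and have the same invariants $\lambda$ and $\mu$.
\end{proposition}

\begin{proof}
Take $n$ so large that $\Gamma^{p^{n-1}}\subset\GG_v$ for all $v\in S$. Then $L_n$ and $L_{n-1}$ have the same number of primes above $S$. Put $G=\Gal(L_n/K)$, $\omega=\gamma^{p^{n-1}}-1$ and $\Phi=(\gamma^{p^n}-1)/\omega$. Let $\EE_n$ be the group of $S$-units of $L_n$ and $h_n$ its $S$-class number. Let $\EE^-$ be the kernel of the norm $N\colon\EE_n\to\EE_{n-1}$, and set
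\[
h^-=[\EE_{n-1}:N\EE_n]\,h_n/h_{n-1}.
\]
The component $c_n$ of $c$ in $L_n$ is the norm of the unit $\xi(\fh\fp^m,\fa)$ for $m$ large. We first show that $\omega c_n$ generates a free $\Z[G]/\Phi$-module, and that
\begin{equation}\label{index}
[\EE^-:\Z[G]\omega c_n]=h^-\cdot|\Z[G]/(\Phi,\delta)|.
\end{equation}

Let $Y_n$ be the group of divisors of degree zero on the places of $L_n$ above $S\cup\{\infty\}$. Let $\Log\colon\EE_n\to Y_n\otimes\mathbb R$ be Dirichlet's map $y\mapsto-\sum_v\log|y|_v\cdot v$, with normalized absolute values. Write $\vol(\EE_n)$ for the covolume of its image relative to $Y_n$, divided by the order of its kernel. By the class number formula, the $S$-truncated zeta function of $L_n$ has leading coefficient $-h_n\vol(\EE_n)$ at $0$.

Under $\Log$ the norm corresponds to the surjection $Y_n\to Y_{n-1}$ given by restriction of places. Its kernel is $Y^-=\Z[G]\omega v_0$, where $v_0$ is the place given by $L_n\subset\mathbb C$. Define $\vol(\EE^-)$ in the same way, relative to $Y^-$. Volumes are multiplicative in exact sequences, so
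\[
\vol(\EE_n)=\vol(\EE^-)\,[\EE_{n-1}:N\EE_n]\,\vol(\EE_{n-1}).
\]
Let $\eta$ run through the characters of $G$ that do not factor through $\Gal(L_{n-1}/K)$. They are non-trivial on each $\GG_v$ with $v\in S$, so their $S$-truncated $L$-functions have simple zeros at $0$. Dividing the class number formulas of the two layers gives
\[
\prod_\eta|L_S'(0,\eta^{-1})|=h^-\vol(\EE^-).
\]
On the other hand, Proposition \ref{ell} iv) says that $\Log c_n=\beta v_0$ for an element $\beta\in\mathbb R[G]$ with $\eta(\beta)=\eta(\delta)L_S'(0,\eta^{-1})\neq0$. Hence $\Z[G]\omega c_n$ is isomorphic to $\beta Y^-\cong\Z[G]/\Phi$, and its volume is $\prod_\eta|\eta(\beta)|$. Since $\prod_\eta|\eta(\delta)|=|\Z[G]/(\Phi,\delta)|$, this proves \eqref{index}.

We now read \eqref{index} in cohomology. The sequence $0\to\TT/\Phi\xrightarrow{\omega}\TT_n\to\TT_{n-1}\to0$ and \eqref{kummer} give $H^0(G_S,\TT/\Phi)=0$ and $H^1(G_S,\TT/\Phi)=\EE^-\otimes\Z_p$, with $c$ corresponding to $\omega c_n$. They also show that the order of $H^2(G_S,\TT/\Phi)$ is the $p$-part of $h^-$, because corestriction is bijective on the groups of local invariants. Next, $0\to\TT\xrightarrow{\Phi}\TT\to\TT/\Phi\to0$ gives $\HH^1[\Phi]=0$, $\HH^2/\Phi=H^2(G_S,\TT/\Phi)$ and
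\[
0\to\HH^1/\Phi\to H^1(G_S,\TT/\Phi)\to\HH^2[\Phi]\to0,
\]
where $M[\Phi]$ is the kernel of $\Phi$ on $M$. So the $p$-part of \eqref{index} reads
\begin{equation}\label{index2}
|Q/\Phi|\cdot|\HH^2[\Phi]|=|\HH^2/\Phi|\cdot|\Lambda/(\Phi,\delta)|,
\end{equation}
and all four groups are finite. In particular $Q$ and $\Lambda/\delta$ are torsion.

The map $\Lambda/\Phi\to\HH^1/\Phi$ given by $c$ is injective, by the freeness of $\Z[G]\omega c_n$. This holds for all large $n$, so $c$ has zero annihilator. Together with $\HH^1[\Phi]=0$, the injectivity also gives $Q[\Phi]=0$. Likewise $(\Lambda/\delta)[\Phi]=0$, since $\delta$ is injective on $\Lambda/\Phi$. In terms of $q_n(M)=|M/\Phi|/|M[\Phi]|$, equation \eqref{index2} therefore becomes
\[
q_n(Q)=q_n(\HH^2\oplus\Lambda/\delta).
\]
By the structure theorem, a torsion module $M$ has $\log_pq_n(M)=\mu(M)(p^n-p^{n-1})+\lambda(M)$ for all large $n$. This completes the proof.
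\end{proof}

It remains to pass from the single element $c$ to the group $\oC$.

\begin{lemma}\label{euler}
For every continuous character $\psi$ of $\GG$,
\[
\ell_\psi(\oE/\oC)-\ell_\psi(A_\infty)=\ell_\psi(Q)-\ell_\psi(\HH^2)-\ell_\psi(\Lambda/\delta).
\]
\end{lemma}

\begin{proof}
We compute in $\HH^1_{(\psi)}$, where non-zero integers act invertibly. Let $\fg_0$ be the prime-to-$\fp$ part of the conductor of $\Psi$; it divides $\ff$. Let $\fg\mid\fh$.

If $\fg_0\nmid\fg$, then $\Psi$ sends some element of the finite group $\Gal(K(\fh\fp^\infty)/K(\fg\fp^\infty))$ to a root of unity other than $1$. This element fixes every $c_{\fg,\fb}$, so $c_{\fg,\fb}=0$. If $\fg_0\mid\fg$, the norm from $K(\fg\fp^\infty)$ to $K(\fg_0\fp^\infty)$ acts as multiplication by the degree. Proposition \ref{ell} ii) then gives, up to a non-zero rational factor,
\[
c_{\fg,\fb}=\prod_{v\mid\fg,\ v\nmid\fg_0}(1-\Psi(\sigma_v)^{-1})\,c_{\fg_0,\fb}.
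\]
So $\widetilde C_{(\psi)}$ is generated by the $c_{\fg_0,\fb}$. By \eqref{distinct} there is a principal prime $\fb\nmid6p\fh$ with $\psi(\sigma_\fb)\neq N\fb$. Put $y=(N\fb-\Psi(\sigma_\fb))^{-1}c_{\fg_0,\fb}$. By Proposition \ref{ell} iii), $y$ generates $\widetilde C_{(\psi)}$, and up to a unit
\[
c=\Psi(\delta)\prod_{v\mid\fh,\ v\nmid\fg_0}(1-\Psi(\sigma_v)^{-1})\,y .
\]
By Proposition \ref{invariants}, $y$ has zero annihilator. For $v\neq\fp$, the module $\Z_p[\GG/\GG_v]_{(\psi)}$ is zero if $v\mid\fg_0$, and is $B_{(t)}/(1-\Psi(\sigma_v)^{-1})$ otherwise. Taking \eqref{Ctilde} into account, we find
\[
\ell_\psi(\oC/\Lambda c)=\ell_\psi(\Lambda/\delta)+d,\qquad d=\sum_{v\in S\setminus\{\fp\}}\ell_\psi(\Z_p[\GG/\GG_v])-\ell_\psi(\Z_p).
\]
Therefore $\ell_\psi(Q)=\ell_\psi(\HH^1/\oE)+\ell_\psi(\oE/\oC)+\ell_\psi(\Lambda/\delta)+d$. Lemma \ref{sequence} gives $\ell_\psi(\HH^2)=\ell_\psi(\HH^1/\oE)+\ell_\psi(A_\infty)+d$. Subtracting proves the claim.
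\end{proof}

\subsection{Proof of the main conjecture}

The last ingredient is the vanishing of the $\mu$-invariant. It is due to Gillard and Schneps for $p\ge5$. For all $p$ it is proved by Oukhaba and Vigui\'e \cite{OV} and by Cri\c{s}an and M\"uller \cite{CM}.

\begin{theorem}\label{mu}
The module $X$ is finitely generated over $\Z_p$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main}]
We claim that $\ell_\psi(\oE/\oC)\ge\ell_\psi(A_\infty)$ for every $\psi$. For $\psi$ of finite order this follows from \eqref{finiteorder}. For $\psi$ of infinite order, choose $\fa$ with $\psi(\delta)\ne0$. Since $c$ has zero annihilator, Theorem \ref{div} gives $\ell_\psi(Q)\ge\ell_\psi(A_\infty)=\ell_\psi(\HH^2)$. The claim then follows from Lemma \ref{euler}.

Now fix one $\fa$ and sum Lemma \ref{euler} over all $\psi$. By Proposition \ref{invariants} the right-hand sides add up to zero. The left-hand sides are non-negative, so all of them vanish. Together with \eqref{cft} this gives
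\begin{equation}\label{final}
\ell_\psi(A_\infty)=\ell_\psi(\oE/\oC)\quad\text{and}\quad\ell_\psi(X)=\ell_\psi(U_\infty/\oC)\qquad\text{for all }\psi.
\end{equation}

By Theorem \ref{mu} and Lemma \ref{sequence}, the modules $X$, $A_\infty$ and $\HH^2$ are finitely generated over $\Z_p$. So is $\Lambda/\delta$, because $\sigma_\fa$ topologically generates an open subgroup of $\GG$. By Proposition \ref{invariants} the same holds for $Q$, hence for its subquotient $\oE/\oC$, and by \eqref{cft} for $U_\infty/\oC$. For a $\Lambda$-module $M$ that is finitely generated over $\Z_p$, the ideal $\Char(M_\chi)$ is generated by the characteristic polynomial of $\gamma$ on $M_\chi[1/p]$, that is, by
\[
\prod_{\psi|_H=\chi}(\gamma-\psi(\gamma))^{\ell_\psi(M)} .
\]
Both equalities of the theorem now follow from \eqref{final}.
\end{proof}

\end{document}
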